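\documentclass[12pt,reqno]{amsproc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\Oh}{\mathrm{O}}
\newcommand{\Scythe}{\texttt{Scythe}}
\newcommand{\tab}{\hspace{15pt}}

\title[A Short Proof for Morse Reduction of Cellular Sheaves]
{A Short Proof of the Complexity Theorem\\
for Morse Reduction of Cellular Sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The algorithm \Scythe{} of Curry, Ghrist and Nanda shrinks the cochain complex
of a cellular sheaf to a Morse complex. We give a short, self-contained proof
of its correctness and of their bounds on its time and memory. The proof rests
on one fact: the algorithm overwrites only those blocks of the coboundary which
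issue from critical cells.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Sheaf cohomology and Morse reduction}

Cellular sheaves attach linear data to the cells of a complex, and their
cohomology has found uses in sampling, network coding and optimization.
Computing it means working with large block matrices, so it pays to shrink these
first. Curry, Ghrist and Nanda \cite{CGN} do so with an algorithm, \Scythe,
which declares some cells critical and cancels the rest in pairs. Their main
theorem bounds the cost of reaching the Morse complex in this way. Their
argument has three layers:
\begin{enumerate}
\item cancelling an arbitrary matched pair preserves the Morse data, by a case
analysis of where the pair fits into a gradient path, and preserves cohomology,
by blockwise verification of two cochain maps and a homotopy
\cite[Proposition~3.1, Lemmas~3.2--3.4]{CGN};
\item the matching found by the algorithm is acyclic
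\cite[Proposition~4.2]{CGN};
\item the cost is counted dimension by dimension, with the search confined to
one dimension at a time \cite[\S4.2]{CGN}.
\end{enumerate}

Most of this becomes unnecessary if the pairs are taken in the order in which
the algorithm meets them. A newly cancelled pair can then occur only at the
\emph{end} of a gradient path, and a single induction gives both acyclicity and
the Morse data. Moreover, everything the algorithm writes fits into a table with
one row per critical cell. The cost can be read off from that table, with no
bookkeeping of dimensions and no confinement of the search.

\subsection{Related work}

\subsubsection*{Algebraic Morse theory}
Forman's theory \cite{Forman}, in the language of matchings due to Chari
\cite{Chari}, was carried over to abstract complexes by Sk\"oldberg \cite{Sk},
Kozlov \cite{Kozlov}, and J\"ollenbeck and Welker \cite{JW}. The cancellation of
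one invertible block is the standard reduction, or Gaussian elimination, of
\cite{KMS,BN}. Proposition~\ref{prop:cohom} is that lemma, reproved by passing
to a quotient. Cancelling the pairs of a given matching in a triangular order is
also a known device; see \cite{Kozlov} and, for a very brief version,
Kelom\"aki \cite[Theorem~2.2]{Kel}.

\subsubsection*{Algorithms}
\Scythe{} descends from the coreduction methods of \cite{MB,HMMN,MN}, and our
table plays the part of the gradient chains in \cite{MN}. For a given matching
and scalar coefficients, D\l otko and Wagner \cite{DW} compute the Morse
boundary by one pass through the complex per critical cell. That the other faces
of a cancelled cell are critical is already noted in \cite{CGN}.

The closest later work is that of Baris \cite{Baris}, who adapts \Scythe{} to
filtered cosheaves of vector spaces. He treats the algebra by Schur complements,
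followed by a separate homotopy equivalence. For a single filtration level, and
in the notation below, his Theorem~1.1 gives time
$\Oh(npmd^\omega+n\tilde m)$ and space $\Oh(n(p+m)d^2)$, under prescribed
queuing rules and constant-time adjacency lookup. Thus the term $npmd^\omega$
and the space bound below appear in his work; our comparison with his complexity
analysis is at the level of stated bounds and hypotheses. What we offer is a
short and complete argument, which also dispenses with the term $n\tilde m$ and
with any assumption on lookups.

\subsection{Statement of the result}

The input is a cochain complex of free modules over a ring $\bR$, parametrized
by $F$ over a finite graded poset $X$ (Definition~\ref{def:param}). The
parameters are those of \cite{CGN}, together with $m$:
\begin{enumerate}
\item $n=|X|\geq1$;
\item each element of $X$ is covered by at most $p\geq1$ elements;
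\item each module $F(x)$ has rank at most $d\geq1$;
\item the algorithm leaves $m_k$ critical elements in dimension $k$, and
$m=\sum_k m_k$, $\tilde m=\sum_k m_k^2$;
\item $\omega\geq2$ is the exponent of matrix multiplication over $\bR$.
\end{enumerate}
We work in the cost model of \cite{CGN}, which we spell out. Ring elements and
indices occupy unit space, and operations on them take unit time. Multiplying
two blocks of size at most $d\times d$, or testing one for invertibility and
inverting it, takes time $\Oh(d^\omega)$ and space $\Oh(d^2)$.

\begin{thm*}
\Scythe{} finds a compatible acyclic matching $\Sigma$ and transforms $F$ into
the Morse parametrization $F^\Sigma$, which has the same cohomology as $F$. It
does so in time $\Oh(npmd^\omega)$ and space $\Oh(n(p+m)d^2)$.
\end{thm*}

Since $m\leq\tilde m$ and $p+m\leq 2np$, this contains the main theorem of
\cite{CGN}, whose bounds are $\Oh(np\tilde md^\omega)$ for time and
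$\Oh(n^2pd^2)$ for space.

Section~\ref{sec:back} fixes the definitions. The proof occupies
\S\ref{sec:equiv}, which contains the algebra, and \S\ref{sec:algo}, which
contains the count. Its only outside ingredient is the long exact sequence in
cohomology. Section~\ref{sec:apps}, which is not needed for the theorem, treats
arbitrary matchings and gives an example in which the bounds are attained.

\section{Background}\label{sec:back}

\subsection{Parametrized complexes}

A \emph{graded poset} is a finite poset $X$ with a function
$\dim\colon X\to\mathbb{N}$ that increases by one along each covering relation
$x\prec y$. We then call $x$ a \emph{predecessor} of $y$, and $y$ a
\emph{successor} of $x$. Any relation that raises dimension by exactly one is
the covering relation of the order it generates, so a graded poset may be
specified by listing its covers.

\begin{defn}\label{def:param}
A \emph{parametrization} $F$ over $X$ of a cochain complex $(C^\bullet,\delta)$
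is a decomposition $C^k=\bigoplus_{\dim x=k}F(x)$ for which the block
$F_{xy}\colon F(x)\to F(y)$ of $\delta$ vanishes unless $x\prec y$.
\end{defn}

For a cellular sheaf on a finite regular CW complex, $X$ is the poset of cells,
$F(x)$ is the stalk at $x$, and $F_{xy}$ is the restriction map multiplied by
the incidence number.

\subsection{Matchings and Morse data}

\begin{defn}
A \emph{matching} $\Sigma$ is a set of disjoint pairs $(x,y)$ with $x\prec y$.
For distinct pairs, write $(x,y)\lhd(x',y')$ if $x\prec y'$. The matching is
\emph{acyclic} if $\lhd$ has no cycles, and \emph{compatible} if $F_{xy}$ is
invertible for all $(x,y)\in\Sigma$.
\end{defn}

Let $\Sigma$ be compatible and acyclic, and let $w,z$ be unmatched. A
\emph{$\Sigma$-path} from $w$ to $z$ is a zigzag
\[
w\prec y_1\succ x_1\prec y_2\succ\cdots\prec y_J\succ x_J\prec z
\]
through $J\geq0$ distinct pairs $(x_j,y_j)\in\Sigma$. Its \emph{weight} is the
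composite
\[
F_{x_Jz}\,(-F_{x_Jy_J}^{-1})\cdots F_{x_1y_2}\,(-F_{x_1y_1}^{-1})\,F_{wy_1}.
\]
For $J=0$ the path is a cover $w\prec z$, and its weight is $F_{wz}$.

\begin{defn}
The \emph{Morse data} $F^\Sigma$ consist of the unmatched elements $w$ with
their modules $F(w)$. In $F^\Sigma$, the element $z$ covers $w$ when there is a
$\Sigma$-path from $w$ to $z$, and the block $F^\Sigma_{wz}$ is the sum of the
weights of all such paths.
\end{defn}

These are the Morse data of \cite[\S2.2]{CGN}, with the direct term $F_{wz}$
counted as a path.

\section{The Morse Equivalence}\label{sec:equiv}

\subsection{Two moves}

We keep the input $F$ and its covering relation $\prec$ fixed, and modify a
working copy $G$ with covering relation $\prec_G$. Each element of $X$ is
\emph{active}, \emph{critical} or \emph{removed}. At the start $G=F$ and all
elements are active. Two moves are allowed.

\smallskip
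\noindent\textbf{Mark.} Declare an active element critical.

\smallskip
\noindent\textbf{Cancel.} Take active elements $x\prec_G y$ such that $G_{xy}$
is invertible and \emph{every other predecessor of $y$ in $G$ is critical}. For
all $w\prec_G y$ and $z\succ_G x$ with $w\neq x$ and $z\neq y$, declare
$w\prec_G z$ and set
\begin{equation}\label{eq:update}
G_{wz}\ \leftarrow\ G_{wz}-G_{xz}\,G_{xy}^{-1}\,G_{wy}.
\end{equation}
Then remove $x$ and $y$.

\smallskip
The operation performed in a cancellation is the subroutine \texttt{ReducePair}
of \cite{CGN}.

\begin{lem}\label{lem:frozen}
If $x$ is active and $z$ has not been removed, then $x\prec_G z$ if and only if
$x\prec z$, and $G_{xz}=F_{xz}$.
\end{lem}

\begin{proof}
A cancellation alters only covers and blocks that issue from a critical element
$w$, and an active element has never been critical.
\end{proof}

\subsection{The invariant}

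\begin{prop}\label{prop:inv}
After any sequence of moves, the cancelled pairs form a compatible acyclic
matching $\Sigma$, and $G=F^\Sigma$.
\end{prop}

\begin{proof}
This holds at the start, and marking does not affect it. Suppose it holds for
$\Sigma$, and cancel one more pair $(x,y)$. By Lemma~\ref{lem:frozen},
$x\prec y$ and $F_{xy}$ is invertible.

No pair $(x',y')\in\Sigma$ has $x\prec y'$. Otherwise, when that pair was
cancelled, $x$ would have been a second active predecessor of $y'$ in $G$, again
by Lemma~\ref{lem:frozen}. So no $\lhd$-arrow leaves $(x,y)$. Hence the enlarged
matching is acyclic, and a path can pass through $(x,y)$ only as its last pair.

The paths from $w$ to $z$ are therefore the $\Sigma$-paths from $w$ to $z$
together with, if $x\prec z$, the $\Sigma$-paths from $w$ to $y$ extended by
$y\succ x\prec z$. By induction, one of these exists exactly when $w\prec_G z$,
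or when $w\prec_G y$ and $x\prec z$; and their weights add up to
$G_{wz}-F_{xz}F_{xy}^{-1}G_{wy}$. By Lemma~\ref{lem:frozen}, these are the
covers and blocks that the cancellation produces.
\end{proof}

\subsection{Cohomology}

\begin{prop}\label{prop:cohom}
After any sequence of moves, $G$ parametrizes a cochain complex with the same
cohomology as $F$.
\end{prop}

\begin{proof}
Let $G$ parametrize $(C,\delta)$ just before $(x,y)$ is cancelled. Since
$G_{xy}$ is invertible, $\delta$ is injective on $F(x)$, so
$A=F(x)\oplus\delta F(x)$ is a subcomplex with zero cohomology. By the long
exact sequence, $H^\bullet(C)\cong H^\bullet(C/A)$. Passing to $C/A$ kills
$F(x)$ and identifies each $v\in F(y)$ with
$-\sum_{z\neq y}G_{xz}G_{xy}^{-1}v$. Thus $C/A$ is the direct sum of the
remaining modules $F(w)$, and the blocks of its differential are given by
\eqref{eq:update}.
\end{proof}

\section{The Algorithm}\label{sec:algo}

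We now prove the theorem of the introduction.

\begin{thm}\label{thm:main}
\Scythe{} finds a compatible acyclic matching $\Sigma$ and transforms $F$ into
$F^\Sigma$, preserving cohomology, in time $\Oh(npmd^\omega)$ and space
$\Oh(n(p+m)d^2)$.
\end{thm}

\subsection{Description and correctness}

Here is the algorithm of \cite[\S4.1]{CGN}, in our terminology and with its
original line numbers. Predecessors and successors are taken in $G$.

\begin{center}
\begin{tabular}{|c|l|}
\hline
01 & create a queue $Q$\\
02 & \textbf{while} some element is active\\
03 & \tab choose $c$ minimal among the active elements\\
04 & \tab \textbf{mark} $c$\\
05 & \tab empty $Q$\\
06 & \tab put $c$ into $Q$\\
07 & \tab \textbf{while} $Q$ is not empty\\
08 & \tab\tab take $y$ from $Q$\\
09 & \tab\tab \textbf{if} $y$ has exactly one active predecessor $x$,
      and $G_{xy}$ is invertible\\
10 & \tab\tab\tab put the successors of $x$ other than $y$ into $Q$\\
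11 & \tab\tab\tab \textbf{cancel} $(x,y)$\\
12 & \tab\tab \textbf{end if}\\
13 & \tab\tab put the successors of $y$ into $Q$\\
14 & \tab \textbf{end while}\\
15 & \textbf{end while}\\
\hline
\end{tabular}
\end{center}

Call one pass through the outer loop a \emph{round}. As in \cite{CGN}, flags
ensure that no element enters $Q$ twice in a round, and no critical element
other than $c$ enters it at all. An element removed while waiting in $Q$ is
skipped, and Line~13 refers to the successors that $y$ had on leaving $Q$. The
analysis in \cite{CGN} further admits to $Q$, after $c$, only elements of
dimension $\dim c+1$. What follows is valid with or without that restriction.

Every $y$ that reaches Line~09 is either active or equal to $c$, and $c$ fails
the test there by minimality. So Line~11 is always an allowed move. Each round
is finite and marks exactly one element. Hence the algorithm stops after $m$
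rounds, when the unmatched elements are exactly the critical ones.
Propositions~\ref{prop:inv} and~\ref{prop:cohom} now give the assertions of
Theorem~\ref{thm:main} about the output.

\subsection{Time and space}

\subsubsection*{Storage}
Keep the input unchanged, as lists of the predecessors and successors of each
element, with the blocks attached. There are at most $np$ covers, so this takes
space $\Oh(npd^2)$. By Lemma~\ref{lem:frozen}, all covers and blocks of $G$ that
issue from active elements can be read from these lists, skipping removed
elements.

When an element $c$ is marked, give it a \emph{row}: an array indexed by $X$
whose entry at $z$ is $G_{cz}$ if $c\prec_G z$, and is blank otherwise. The row
is initialized from the input, and its entries at removed elements are ignored.
The $m$ rows hold the rest of $G$, and at the end they hold the output. The
queue, the flags and the states of the elements take space $\Oh(n)$. The total
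space is therefore $\Oh(npd^2+nmd^2)$.

\subsubsection*{Cancellations}
There are at most $n/2$ of these in the whole run. To cancel $(x,y)$, invert
$F_{xy}$ and visit the at most $m$ rows. In each row $w$ whose entry at $y$ is
not blank, apply \eqref{eq:update} for each of the at most $p$ remaining
successors $z\neq y$ of $x$. One cancellation thus takes time
$\Oh(mpd^\omega)$.

\subsubsection*{The rest of a round}
Choosing $c$ (an active element of least dimension will do), clearing the flags
and creating the row of $c$ take time $\Oh(nd^2)$. Each $y$ leaves $Q$ at most
once. It then needs at most one invertibility test, a pass through its input
list of predecessors, and passes through at most two input lists of successors.
(The input list also serves for $y=c$, which has only just been marked.) The
lists of predecessors have total length at most $np$, and each list of
successors has length at most $p$. Apart from its cancellations, a round
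therefore takes time $\Oh(np+nd^\omega)$.

\smallskip
The total time is
\[
\tfrac n2\cdot\Oh(mpd^\omega)+m\cdot\Oh(np+nd^\omega)=\Oh(npmd^\omega),
\]
which completes the proof of Theorem~\ref{thm:main}. \qed

\section{An Application and an Example}\label{sec:apps}

\subsection{Arbitrary matchings}

Nothing was lost by allowing only the two moves of \S\ref{sec:equiv}. Given any
compatible acyclic matching $\Sigma$, mark all its unmatched elements. Order its
pairs by dimension, and within one dimension by a linear extension of $\lhd$.
We claim that they can be cancelled in this order.

When the turn of $(x,y)$ comes, suppose that $w\neq x$ is an active predecessor
of $y$. Then $w\prec y$ by Lemma~\ref{lem:frozen}, and $w$ lies in a pair not
yet cancelled. If $w$ is the lower member of that pair, the pair is
$\lhd\,(x,y)$. If $w$ is the upper member, the pair has smaller dimension. In
both cases it precedes $(x,y)$ in our order, a contradiction. Since also
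$x\prec_G y$ and $G_{xy}=F_{xy}$ by the same lemma, the claim follows.

Propositions~\ref{prop:inv} and~\ref{prop:cohom} thus show that $F^\Sigma$ is a
cochain complex with the cohomology of $F$, for every such $\Sigma$. This is
Sk\"oldberg's theorem \cite{Sk} in the form stated as
\cite[Theorem~2.6]{CGN}.

\subsection{An example}

The working copy can far outgrow the input, so the rows must be counted. Take
elements $c_1,\dots,c_a,x_1,\dots,x_a$ of dimension $0$ and
$y_1,\dots,y_a,z_1,\dots,z_a$ of dimension $1$, with covers
\[
c_i\prec y_1,\qquad x_j\prec y_j,\qquad x_j\prec z_j,\qquad
x_j\prec y_{j+1}\ \ (j<a).
\]
Let every module be $\bR\neq0$, and let the block of every cover be the
identity. Then $n=4a$, $p\leq3$ and $d=1$.

If Line~03 chooses $c_1,\dots,c_a$ first, the round of $c_a$ cancels all the
pairs $(x_j,y_j)$, and the $z_j$ become critical afterwards. So $m=2a$. Each
$c_i$ is joined to each $z_j$ by exactly one path, of weight $\pm1$, so the
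output has $a^2=nm/8$ nonzero entries. On this family both bounds of
Theorem~\ref{thm:main} are attained up to a constant factor, whereas
$n\tilde m=8a^3$.

\begin{thebibliography}{99}

\bibitem{BN} D.~Bar-Natan, \emph{Fast Khovanov homology computations},
J. Knot Theory Ramifications \textbf{16} (2007), 243--255.

\bibitem{Baris} N.~Baris, \emph{Discrete Morse theory for computing filtered
cosheaf homology}, arXiv:2610.20376 (2026).

\bibitem{Chari} M.~K.~Chari, \emph{On discrete Morse functions and combinatorial
decompositions}, Discrete Math. \textbf{217} (2000), 101--113.

\bibitem{CGN} J.~Curry, R.~Ghrist and V.~Nanda, \emph{Discrete Morse theory for
computing cellular sheaf cohomology}, Found. Comput. Math. \textbf{16} (2016),
875--897. Numbering follows arXiv:1312.6454.

\bibitem{DW} P.~D\l otko and H.~Wagner, \emph{Computing homology and persistent
homology using iterated Morse decomposition}, arXiv:1210.1429 (2012).

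\bibitem{Forman} R.~Forman, \emph{Morse theory for cell complexes},
Adv. Math. \textbf{134} (1998), 90--145.

\bibitem{HMMN} S.~Harker, K.~Mischaikow, M.~Mrozek and V.~Nanda, \emph{Discrete
Morse theoretic algorithms for computing homology of complexes and maps},
Found. Comput. Math. \textbf{14} (2014), 151--184.

\bibitem{JW} M.~J\"ollenbeck and V.~Welker, \emph{Minimal resolutions via
algebraic discrete Morse theory}, Mem. Amer. Math. Soc. \textbf{197} (2009),
no.~923.

\bibitem{KMS} T.~Kaczynski, M.~Mrozek and M.~\'Slusarek, \emph{Homology
computation by reduction of chain complexes}, Comput. Math. Appl. \textbf{35}
(1998), 59--70.

\bibitem{Kel} T.~Kelom\"aki, \emph{Discrete Morse theory for Khovanov homology},
arXiv:2306.11186 (2023).

\bibitem{Kozlov} D.~N.~Kozlov, \emph{Discrete Morse theory for free chain
complexes}, C. R. Math. Acad. Sci. Paris \textbf{340} (2005), 867--872.

\bibitem{MN} K.~Mischaikow and V.~Nanda, \emph{Morse theory for filtrations and
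efficient computation of persistent homology}, Discrete Comput. Geom.
\textbf{50} (2013), 330--353.

\bibitem{MB} M.~Mrozek and B.~Batko, \emph{Coreduction homology algorithm},
Discrete Comput. Geom. \textbf{41} (2009), 96--118.

\bibitem{Sk} E.~Sk\"oldberg, \emph{Morse theory from an algebraic viewpoint},
Trans. Amer. Math. Soc. \textbf{358} (2006), 115--129.

\end{thebibliography}

\end{document}
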